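# An exact kernel criterion for almost sure limit theorems on Wiener chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a condition on the kernels of a convergent sequence of multiple Wiener–Itô integrals that implies the almost sure limit theorem. It applies to finite sums of chaoses, any limit law and general weights. It is equivalent to a Borel–Cantelli form of convergence of the empirical measures in the quadratic Wasserstein distance. We deduce versions of the criteria of Bercu–Nourdin–Taqqu and Azmoodeh–Nourdin in which every rate is optimal. In particular, in the $q$th chaos the contraction condition of Bercu, Nourdin and Taqqu can be replaced by $EG_n^4-3=o((\log\log\log n)^{2-2q})$, and this is false with $O$ in place of $o$.

## 1. Introduction and results

Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\mathfrak H$. We write $I_\ell$ for its multiple integrals and $\otimes_r$ for contractions; see [9]. Fix $q\ge1$. Throughout, we assume that
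$$G_k=\sum_{\ell=0}^q I_\ell(f_{k,\ell})\quad\text{converges in law to }\mu,$$
where the kernels are symmetric. Let $d_k>0$ be weights such that $D_n=\sum_{k\le n}d_k\to\infty$ and $\theta_n=d_n/D_n\to0$. Put
$$\mu_n=\frac1{D_n}\sum_{k\le n}d_k\delta_{G_k},\qquad Q_n=\frac1{D_n}\sum_{k\le n}d_kG_k^2 .$$
The *almost sure limit theorem* (ASLT) holds if $\mu_n\to\mu$ weakly almost surely. It is called the ASCLT when $\mu=\mathcal N(0,1)$. The classical *logarithmic weights* are $d_k=1/k$, for which $\theta_n\sim1/(n\log n)$. We write $\log_3n=\log\log\log n$.

### Known results

Take logarithmic weights, $q\ge2$ and $G_k=I_q(f_k)$. For unit variances and a Gaussian limit, Bercu, Nourdin and Taqqu ([1, Theorem 3.2]; see also [2]) proved the ASCLT under the conditions
$$\sum_{n\ge2}\frac1{n\log^2n}\sum_{k\le n}\frac{\|f_k\otimes_rf_k\|}{k}<\infty\qquad(1\le r<q),\tag{A1}$$
$$\sum_{n\ge2}\frac1{n\log^3n}\sum_{k,l\le n}\frac{|E[G_kG_l]|}{kl}<\infty.\tag{A2}$$
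The best general criterion in a fixed chaos that we know is due to Azmoodeh and Nourdin [3]. It contains the previous one and allows any limit $\mu$. Its hypotheses are
$$\sup_{|t|\le T}\sum_{n\ge2}\frac1{n\log^3n}\Big|\sum_{k\le n}\frac{Ee^{itG_k}-\widehat\mu(t)}k\Big|^2<\infty\qquad(T>0),\tag{B1}$$
$$\sum_{n\ge2}\frac{\operatorname{Var}Q_n}{n\log n}<\infty.\tag{B2}$$
Both results are sufficient conditions derived from the second-moment criterion of Ibragimov and Lifshits [4]. They require decay on the scale of $\log\log n$. For instance, if $\operatorname{Var}Q_n\asymp(\log\log n)^{-a}$, then (B2) requires $a>1$.

Certain functionals with infinite chaos expansions are treated in [2] and by Maini, Rossi and Zheng [5]. We do not consider infinite expansions here.

### The new criterion

For a symmetric $f\in\mathfrak H^{\otimes\ell}$ and $u\in\mathfrak H^{\otimes r}$ with $r\le\ell$, let $f[u]\in\mathfrak H^{\otimes(\ell-r)}$ be their partial inner product. For a finitely supported probability vector $w=(w_k)$, define
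$$\beta_m(w)=\sup\sum_kw_k\big\|f_{k,\ell}[u_1\otimes\cdots\otimes u_m]\big\|^2,\qquad N(w)=\min_{1\le m\le q}\beta_m(w)^{-1/m}.$$
The supremum runs over $\ell\le q$, integers $r_i\ge1$ with $r_1+\dots+r_m\le\ell$, and unit vectors $u_i\in\mathfrak H^{\otimes r_i}$. We write $\beta_m(n)$ and $N_n$ when $w_k=d_k/D_n$ for $k\le n$.

Define the blocks $B_0=\{k:D_k\le2\}$ and $B_j=\{k:2^j<D_k\le2^{j+1}\}$ for $j\ge1$. Let $\sigma^2=\int x^2d\mu$, which is finite (Section 2). Let $W_2$ be the quadratic Wasserstein distance. Convergence in $W_2$ means weak convergence together with convergence of second moments.

**Theorem 1.** *The following are equivalent.*

- **(a)** $\sum_n\theta_ne^{-\varepsilon N_n}<\infty$ *for every* $\varepsilon>0$.
- **(b)** $\sum_n\theta_nP(|Q_n-\sigma^2|>\varepsilon)<\infty$ *for every* $\varepsilon>0$.
- **(c)** $\sum_n\theta_nP(W_2(\mu_n,\mu)>\varepsilon)<\infty$ *for every* $\varepsilon>0$.
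- **(d)** *Whenever $(G'_k)$ is a random sequence such that $(G'_k)_{k\in B_j}$ has the law of $(G_k)_{k\in B_j}$ for each $j$, its empirical measures satisfy $W_2(\mu'_n,\mu)\to0$ almost surely.*

*In particular, (a) implies the ASLT. If the vectors $(G_k)_{k\in B_j}$, $j\ge0$, are independent, then (a) is equivalent to $W_2(\mu_n,\mu)\to0$ a.s., and also to $Q_n\to\sigma^2$ a.s.*

*Moreover, without any independence assumption, $\mu_n\to\mu$ weakly in probability if and only if $N_n\to\infty$.*

Thus the ordinary ASLT requires $N_n\to\infty$, and it holds if $N_n/\log\log D_n\to\infty$.

We do not claim that (a) is necessary for the ordinary ASLT of each individual sequence. Remark 8 shows that no sufficient condition invariant under deterministic sign changes $G_k\mapsto\pm G_k$ can be necessary. Conditions (A1), (A2), (B2) and (a) all have this invariance.

### Explicit conditions with optimal rates

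Call a bounded sequence $x_n\ge0$ ***$m$-small*** if
$$\sum_n\theta_n\exp(-\varepsilon x_n^{-1/m})<\infty\quad\text{for every }\varepsilon>0 .$$
Condition (a) says that $\beta_m(n)$ is $m$-small for each $m$. An $m$-small sequence is $m'$-small for $m'\le m$. Each of the following implies that $x_n$ is $m$-small:
$$\sum_n\theta_nx_n^a<\infty\ \text{ for some }a>0;\qquad\text{or}\qquad x_n=o\big((\log\log D_n)^{-m}\big).\tag{1}$$
For the second, use the convergence of $\sum\theta_n(\log D_n)^{-2}$ over large $n$. For logarithmic weights it reads $x_n=o((\log_3n)^{-m})$.

When $G_k=I_q(f_k)$ has unit variance, put
$$a_r(n)=\frac1{D_n}\sum_{k\le n}d_k\|f_k\otimes_rf_k\|,$$
and let $b(n)$ be the largest eigenvalue of the matrix $\big(D_n^{-1}\sqrt{d_kd_l}\,E[G_kG_l]\big)_{k,l\le n}$.

**Theorem 2.** *Condition (a), and hence the ASLT, holds in each of the following cases. In (ii) and (iii), $G_k=I_q(f_k)$ has unit variance.*

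- **(i)** $\operatorname{Var}Q_n$ *is $2q$-small.*
- **(ii)** *$b$ is $1$-small, and $a_r$ is $\lfloor q/r\rfloor$-small for $1\le r\le q/2$.*
- **(iii)** *$b$ is $q$-small, and $a_r$ is $(\lfloor q/r\rfloor-1)$-small for $1\le r\le q/2$.*

By (1), case (i) removes (B1) and weakens (B2). Next, (A1) says that $\sum\theta_na_r(n)<\infty$. Also (A2) implies $\sum\theta_nb(n)^2<\infty$, because the Hilbert–Schmidt bound gives
$$b(n)^2\le D_n^{-2}\sum_{k,l\le n}d_kd_l|E[G_kG_l]|.$$
So each of (ii) and (iii) contains the theorem of [1].

**Theorem 3 (optimality).** *Take logarithmic weights and $q\ge2$. Choose any case of Theorem 2 and any one of its hypotheses, say "$x_n$ is $m$-small". There is a unit-variance sequence in the $q$th chaos, converging in law to $\mathcal N(0,1)$, such that $x_n=O((\log_3n)^{-m})$, the other hypotheses of that case hold, and almost surely $\mu_n$ does not converge weakly to $\mathcal N(0,1)$.*

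**Corollary 4.** *Take logarithmic weights and $q\ge2$. Let $G_n=I_q(f_n)$ have unit variance and satisfy (A2). If*
$$EG_n^4-3=o\big((\log_3n)^{2-2q}\big),$$
*then the ASCLT holds. This is false with $O$ in place of $o$, even for uncorrelated $G_n$.*

## 2. A concentration inequality

In this section, $c$, $C$ and the constants implicit in $\asymp$ are positive and depend only on $q$. Let $\mathcal P_d$ be the sum of the chaoses of order at most $d$. For a random vector $Y$, put $\|Y\|_p=(E|Y|^p)^{1/p}$, where $|\cdot|$ is the Euclidean norm. For a standard Gaussian variable $g$ and $p\ge2$, put $\gamma_p=\|g\|_p\asymp\sqrt p$.

We need three standard facts. First, the chaos components $Y^{(\ell)}$ of a vector with entries in $\mathcal P_{2q}$ satisfy
$$\|Y^{(\ell)}\|_p\le C\|Y\|_p\qquad(p\ge1).\tag{2}$$
Indeed, by Mehler's formula, $Y\mapsto\sum_\ell\rho^\ell Y^{(\ell)}$ is an $L^p$ contraction for $0\le\rho\le1$. Each $Y^{(\ell)}$ is a fixed linear combination of its values at $2q+1$ points $\rho$.

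Second, Nelson's hypercontractivity inequality states that $\|R^{(\ell)}\|_s\le(\frac{s-1}{p-1})^{\ell/2}\|R^{(\ell)}\|_p$ for $1<p\le s$. With (2), it gives
$$\|R\|_s\le C(s/p)^q\|R\|_p\qquad(R\in\mathcal P_{2q},\ 2\le p\le s).\tag{3}$$

Third, (3) and the Paley–Zygmund inequality for $|R|^p$ give a constant $K=K(q)\ge1$ such that
$$P\big(|R|\ge\tfrac12\|R\|_p\big)\ge e^{-Kp}\qquad(R\in\mathcal P_{2q},\ p\ge2).\tag{4}$$
By (3), (4) and tightness, $(G_k)$ is bounded in every $L^p$. In particular, $EG_k^2\to\sigma^2<\infty$.

The next lemma is the key step. It shows that a bound on a high moment of $|Y|$ forces every Lipschitz function of $Y$ to concentrate. The proof uses the Maurey–Pisier rotation [7] twice. Its first use, for a Bernstein-type inequality, follows an idea found in Eskenazis and Ivanisvili [8].

**Lemma 5.** *Let $Y=(Y_1,\dots,Y_M)$ have entries in $\mathcal P_q$, and let $\Phi:\mathbb R^M\to\mathbb R$ be $1$-Lipschitz. For $2\le p\le s$,*
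$$\|\Phi(Y)-E\Phi(Y)\|_p\le C\sqrt{p/s}\;\|Y\|_s .$$

*Proof.* By approximation, assume that $\Phi$ is smooth and that $Y=F(Z)$, where $Z$ is a finite-dimensional standard Gaussian vector and $F$ is a polynomial map of degree at most $q$. Let $Z'$ be an independent copy of $Z$, and set
$$Z_t=Z\cos t+Z'\sin t,\qquad Z_t'=-Z\sin t+Z'\cos t.$$
The pair $(Z_t,Z'_t)$ has the law of $(Z,Z')$.

The map $t\mapsto F(Z_t)$ is a trigonometric polynomial of degree at most $q$. Its derivative at $0$ is therefore a fixed linear combination of its values at $2q+1$ fixed points. Writing $J$ for the Jacobian matrix of $F$, we obtain $\|J(Z)Z'\|_s\le C\|Y\|_s$.

For a deterministic matrix $A$, projection on a top singular direction gives $\|AZ'\|_s\ge\gamma_s\|A\|_{\rm op}$. Conditioning on $Z$, we conclude that
$$\big\|\,\|J(Z)\|_{\rm op}\big\|_s\le C\gamma_s^{-1}\|Y\|_s .\tag{5}$$

Now let $h=\Phi\circ F$, so that $|\nabla h|\le\|J\|_{\rm op}$. We have $h(Z')-h(Z)=\int_0^{\pi/2}\nabla h(Z_t)\cdot Z'_t\,dt$. The inequalities of Jensen and Minkowski give
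$$\|h(Z)-Eh(Z)\|_p\le\frac\pi2\gamma_p\big\|\,\|J(Z)\|_{\rm op}\big\|_p .$$
Since $p\le s$, the lemma follows from (5). ∎

To compute $\|Y\|_s$ we use Latała's theorem [6, Theorem 1]. It states that for a finite tensor $A$ of order $d$, independent standard Gaussian vectors $Z_i$, and $s\ge2$,
$$\|A(Z_1,\dots,Z_d)\|_s\asymp_d\sum_\pi s^{|\pi|/2}\|A\|_\pi .\tag{6}$$
Here $\pi$ runs over the partitions of the $d$ tensor indices, and $\|A\|_\pi$ is the supremum of $\langle A,\bigotimes_{I\in\pi}u_I\rangle$ over tensors $u_I$ of unit Euclidean norm. The next lemma is its Hilbert-valued form in our notation; compare [12].

**Lemma 6.** *For $Y=(\sqrt{w_k}\,G_k)_k$ and $s\ge2$,*
$$\|Y\|_s\asymp\|Y\|_2+\sum_{m=1}^qs^{m/2}\beta_m(w)^{1/2}.$$

*Proof.* Both sides are continuous in the kernels, so we may assume $\dim\mathfrak H<\infty$. By (2), $\|Y\|_s\asymp\sum_\ell\|Y^{(\ell)}\|_s$. It therefore suffices to treat $G_k=I_\ell(f_k)$ with $1\le\ell\le q$.

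Write $Y=F(Z)$, and let $\widetilde Y=(\sqrt{w_k}\,f_k(Z_1,\dots,Z_\ell))_k$. We have the usual decoupling identities
$$E\Big[\widetilde Y\,\Big|\,\sum_iZ_i\Big]=\ell^{-\ell/2}F\Big(\ell^{-1/2}\sum_iZ_i\Big),$$
$$\ell!\,\ell^{-\ell/2}\,\widetilde Y=2^{-\ell}\sum_{\epsilon\in\{\pm1\}^\ell}\epsilon_1\cdots\epsilon_\ell\,F\Big(\ell^{-1/2}\sum_i\epsilon_iZ_i\Big).$$
By linearity, they need only be checked for kernels $h^{\otimes\ell}$, where they are identities for Hermite polynomials. They imply $\|Y\|_s\asymp\|\widetilde Y\|_s$.

View $A=(\sqrt{w_k}f_k)_k$ as a tensor of order $\ell+1$ whose additional index is $k$. Then $\|A(Z_0,Z_1,\dots,Z_\ell)\|_s=\gamma_s\|\widetilde Y\|_s$. Apply (6). The one-block partition gives $\|A\|_\pi\asymp\|Y\|_2$. For a partition with $m+1$ blocks, optimize first over the block containing the index $k$. This gives
$$\|A\|_\pi^2=\sup_{u_1,\dots,u_m}\sum_kw_k\|f_k[u_1\otimes\cdots\otimes u_m]\|^2,$$
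where the orders of the $u_i$ are the sizes of the other blocks. Dividing by $\gamma_s$ finishes the proof. ∎

**Proposition 7.** *Let $Y=(\sqrt{w_k}\,G_k)_k$, $Q=|Y|^2$ and $N=N(w)$. Assume $EQ\le1$. Then $N\ge1$, and for every $1$-Lipschitz $\Phi$ and $0<\varepsilon\le1$,*
$$P(|\Phi(Y)-E\Phi(Y)|>\varepsilon)\le Ce^{-c\varepsilon^2N},\tag{7}$$
$$P(|Q-EQ|\ge c\varepsilon^q)\ge ce^{-\varepsilon N},\tag{8}$$
$$\operatorname{Var}Q\ge cN^{-2q}.\tag{9}$$

*Proof.* We have $\beta_m\le EQ\le1$, so $N\ge1$. If $N=\infty$, then $Y$ is constant and the assertions are trivial. Otherwise $\beta_m\le N^{-m}$ for all $m$, with equality for some $m$.

Lemma 6 gives $\|Y\|_{2N}\le C$. By Lemma 5 there is $C_1\ge1$ such that
$$\|\Phi(Y)-E\Phi(Y)\|_p\le C_1\sqrt{p/N}\qquad(2\le p\le2N).$$
Take $p=\varepsilon^2N/(eC_1)^2$. If $p\ge2$, Markov's inequality bounds the probability in (7) by $e^{-p}$. If $p<2$, it is at most $1\le e^{2-p}$. This proves (7).

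Lemma 6 also gives $\|Y\|_s\ge c\sqrt{s/N}$ for $s\ge2N$. Hence there is $C_2\ge2$ with $\|Q\|_{C_2N}\ge2$, and so $\|Q-EQ\|_{C_2N}\ge1$. By (3),
$$\|Q-EQ\|_p\ge c(p/N)^q\qquad(2\le p\le C_2N).$$
Taking $p=2$ gives (9). Taking $p=\max(2,\varepsilon N/K)$ and applying (4) gives (8). ∎

## 3. Proof of Theorem 1

Multiplying all $G_k$ by a positive constant changes $N(w)$ by a factor bounded above and below. We may therefore assume $EG_k^2\le1$.

For a finite nonempty set $A$, let $d(A)=\sum_{k\in A}d_k$. Define $\mu_A$, $Q_A$, $\beta_m(A)$ and $N(A)$ using the weights $d_k/d(A)$ on $A$. Directly from the definition,
$$N(A)\ge\frac{d(A)}{d(A')}\,N(A')\qquad(A\subset A').\tag{10}$$
Since $D_{n+1}/D_n\to1$, we have $d(B_j)\sim2^j$ and $\sum_{n\in B_j}\theta_n\asymp1$ for large $j$. We ignore the finitely many empty blocks.

**Step 1: (a) is equivalent to**
$$\sum_je^{-\varepsilon N(B_j)}<\infty\quad\text{for every }\varepsilon>0.\tag{a$'$}$$
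For large $j$ and $n\in B_{j+1}$, (10) gives $N(B_j)\ge N_n/8$. Thus (a) implies (a′).

Conversely, for $n\in B_j$ with $j\ge1$,
$$\beta_m(n)\le\sum_{i\le j}2^{i+1-j}\beta_m(B_i)\le7\max_{i\le j}2^{(i-j)/2}N(B_i)^{-m}.$$
Therefore
$$7N_n\ge\min_{i\le j}2^{(j-i)/(2q)}N(B_i).\tag{11}$$
Since $N(B_i)\ge1$,
$$\sum_j\sum_{i\le j}\exp\big(-\varepsilon2^{(j-i)/(2q)}N(B_i)\big)\le\sum_ie^{-\varepsilon N(B_i)}\sum_{l\ge0}e^{-\varepsilon(2^{l/(2q)}-1)}.$$
Hence (a′) implies (a). By (11), it also implies $N_n\to\infty$.

**Step 2: a deviation bound for $W_2$.** Let $A_i$ be finite sets with $d(A_i)\to\infty$ and $N(A_i)\to\infty$. We claim that for each $\varepsilon\in(0,1]$ and all large $i$,
$$P(W_2(\mu_{A_i},\mu)>2\varepsilon)\le Ce^{-c\varepsilon^2N(A_i)}.\tag{12}$$

Let $Y$ be the vector of Proposition 7 associated with $A_i$. If $\varphi$ is bounded and $1$-Lipschitz, then $\int\varphi\,d\mu_{A_i}$ is a $1$-Lipschitz function of $Y$. Its mean tends to $\int\varphi\,d\mu$, because $G_k$ converges in law and $d(A_i)\to\infty$. By (7), $\mu_{A_i}\to\mu$ weakly in probability.

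Since $\sup_kEG_k^4<\infty$, truncation shows that $Q_{A_i}\to\sigma^2$ in probability. Hence $W_2(\mu_{A_i},\mu)\to0$ in probability. This sequence is bounded in $L^2$, so its mean tends to $0$. Finally, $W_2(\mu_{A_i},\mu)$ is itself a $1$-Lipschitz function of $Y$, as one sees by coupling atoms with the same index. Thus (7) gives (12).

**Step 3: (a), (b) and (c) are equivalent.** Under (a), we may apply (12) to the sets $\{1,\dots,n\}$, which gives (c). Next, (c) implies (b) because $|Q_n^{1/2}-\sigma|\le W_2(\mu_n,\mu)$. Finally, (b) implies (a) by (8), since $EQ_n\to\sigma^2$.

The last assertion of the theorem follows similarly. If $N_n\to\infty$, apply (12). If $\mu_n\to\mu$ weakly in probability, truncation gives $Q_n-EQ_n\to0$ in probability, and (8) forces $N_n\to\infty$.

**Step 4: (a) implies (d).** For integers $1\le l\le L$, set
$$B_{j,l}=\Big\{k:\ 2^j\Big(1+\frac{l-1}L\Big)<D_k\le2^j\Big(1+\frac lL\Big)\Big\}.$$
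Then $d(B_{j,l})\sim2^j/L$, and (10) gives $N(B_{j,l})\ge N(B_j)/(2L)$ for large $j$. The measure $\mu'_{B_{j,l}}$ has the same law as $\mu_{B_{j,l}}$. By (a′), (12) and the Borel–Cantelli lemma, almost surely
$$W_2(\mu'_{B_{j,l}},\mu)\to0\quad\text{as }j\to\infty,\ \text{for all }L\text{ and }l.\tag{13}$$

Work on this event, and let $\psi\ge0$ be continuous with at most quadratic growth. Averaging (13) shows that $\int\psi\,d\mu'_n\to\int\psi\,d\mu$ when $n$ runs through the right endpoints of the sets $B_{j,l}$. At consecutive endpoints, the values of $D_n$ have ratio at most $1+1/L+o(1)$. Since $D_n\int\psi\,d\mu'_n$ is nondecreasing, every limit point of $\int\psi\,d\mu'_n$ lies between $(1+1/L)^{-1}\int\psi\,d\mu$ and $(1+1/L)\int\psi\,d\mu$. Letting $L\to\infty$ proves (d).

**Step 5: (d) implies (a).** Choose $(G'_k)$ with independent blocks. By (d), $Q'_n\to\sigma^2$ almost surely. Subtracting partial sums at consecutive block endpoints gives $Q'_{B_j}\to\sigma^2$, and hence $Q'_{B_j}-EQ_{B_j}\to0$. By the second Borel–Cantelli lemma,
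$$\sum_jP(|Q_{B_j}-EQ_{B_j}|\ge\delta)<\infty\quad\text{for every }\delta>0.$$
Now (8) gives (a′).

This step used only the convergence of $Q'_n$, so it also proves the assertion about independent blocks. ∎

## 4. Proof of Theorem 2

Case (i) follows from (9), after rescaling.

For (ii) and (iii), let $u\in\mathfrak H^{\otimes r}$ be a unit vector with $1\le r<q$. Then
$$\|f_k[u]\|^2=\langle f_k\otimes_{q-r}f_k,u\otimes u\rangle\le\|f_k\otimes_{q-r}f_k\|=\|f_k\otimes_rf_k\|.$$
Contracting against further unit tensors cannot increase the left side.

Consider a sum $S=\sum_kw_k\|f_k[u_1\otimes\cdots\otimes u_m]\|^2$ from the definition of $\beta_m(n)$, and put $t=q-\sum r_i$. There are three bounds.

- If $t\ge1$, let $r=\min(r_1,\dots,r_m,t)$. Then $S\le a_r(n)$, $r\le q/2$ and $m\le\lfloor q/r\rfloor-1$.
- If $t=0$ and $m\ge2$, let $r=\min_ir_i$. Then $S\le a_r(n)$, $r\le q/2$ and $m\le\lfloor q/r\rfloor$.
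- If $t=0$, then $S\le b(n)/q!$, since this is the largest eigenvalue of the Gram matrix of the vectors $\sqrt{w_k}f_k$.

In case (ii), use the third bound only when $t=0$ and $m=1$. In case (iii), use it whenever $t=0$. Either way, $\beta_m(n)$ is at most the maximum of finitely many $m$-small sequences. It is therefore $m$-small, and (a) holds. ∎

## 5. Proofs of Theorem 3 and Corollary 4

In this section the weights are logarithmic, so $\log j\sim\log_3n$ for $n\in B_j$.

### Construction

Let $H_r$ be the $r$th Hermite polynomial. For orthonormal $e_1,\dots,e_L$, a variable *of type $(r,L)$* is
$$(r!L)^{-1/2}\sum_{i\le L}H_r(X(e_i)).$$
It lies in the $r$th chaos, has unit variance and has moments bounded uniformly in $L$. It converges in law to $\mathcal N(0,1)$ as $L\to\infty$. Distinct variables below use disjoint sets of basis vectors, and so are independent.

Fix positive integers with $r_1+\dots+r_M=q$, and fix $m\in\{M-1,M\}$ with $m\ge1$. Let $\varepsilon_j=(\log(j+3))^{-m/2}$, and let $L_j\ge4^j$ be integers to be chosen. For each $j$, take:

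- $\xi_{j,i}$ of type $(r_i,L_j)$, for $1\le i\le m$;
- $\zeta_k$ of type $(q,L_j)$, for $k\in B_j$;
- $\eta_k$ of type $(r_M,L_j)$, for $k\in B_j$, if $m=M-1$. If $m=M$, put $\eta_k=1$.

Define
$$\alpha_j=\varepsilon_j\xi_{j,1}\cdots\xi_{j,m},\qquad G_k=\sqrt{1-\varepsilon_j^2}\;\zeta_k+\alpha_j\eta_k\quad(k\in B_j).$$
Then $G_k$ lies in the $q$th chaos, has unit variance and converges in law to $\mathcal N(0,1)$.

### The ASCLT fails

Let $t_j=(m^{-1}\log(j+3))^{1/2}$ and $E_j=\{t_j\le\xi_{j,i}\le2t_j\text{ for all }i\le m\}$. Choose $L_j$ so large that
$$P(E_j)\ge\tfrac12P(t_j\le g\le2t_j)^m=j^{-1/2+o(1)}.$$
These events are independent, so almost surely infinitely many occur. On $E_j$ we have $m^{-m/2}\le\alpha_j\le2^mm^{-m/2}$.

Put $T_j=\int e^{-x^2/2}d\mu_{B_j}(x)$. Given $\alpha_j$, the $G_k$ with $k\in B_j$ are independent. The conditional variance of $T_j$ is therefore at most $d(B_j)^{-2}\sum_kk^{-2}=O(4^{-j})$. Hence $T_j-E[T_j\mid\alpha_j]\to0$ almost surely.

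Moreover, as $j\to\infty$,
$$E[T_j\mid\alpha_j=\alpha]\to Ee^{-(g+\alpha\eta)^2/2}=2^{-1/2}Ee^{-\alpha^2\eta^2/4},$$
where $\eta$ is either $1$ or a standard Gaussian variable independent of $g$. The convergence is uniform on compact sets, because these functions of $\alpha$ are uniformly Lipschitz.

It follows that $\liminf_jT_j<2^{-1/2}$ almost surely. Weak convergence of $\mu_n$ to $\mathcal N(0,1)$ would force $T_j\to2^{-1/2}$. So the ASCLT fails almost surely.

### The rates

Put $\delta_n=(\log_3n)^{-m}$. For $n\in B_j$,
$$\sum_{i\le j}2^{i-j}\varepsilon_i^2=O(\delta_n),\qquad\sum_{i\le j}2^{i-j}\varepsilon_i^4=O(\delta_n^2).$$

*Contractions.* Fix $1\le t<q$. The quantity $\|f\otimes_tf\|^{1/2}$ is the Schatten $4$-norm of $f$, viewed as an operator from $\mathfrak H^{\otimes t}$ to $\mathfrak H^{\otimes(q-t)}$. This norm is multiplicative under tensor products. For the tensor $L^{-1/2}\sum_ie_i^{\otimes r}$, it equals $L^{-1/4}$ if the $r$ indices are split nontrivially between the two sides, and $1$ otherwise.

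The kernel of $\alpha_j\eta_k$ is a constant multiple of $\varepsilon_j$ times an average of permuted products of such tensors, of orders $r_1,\dots,r_M$. If $t$ is not a subset sum of $r_1,\dots,r_M$, then every such product has a factor that is split. By the triangle inequality, for $k\in B_j$,
$$\|f_k\otimes_tf_k\|\le C\big(2^{-j}+\varepsilon_j^2\,\mathbf 1_{\{t\text{ is a subset sum}\}}\big).$$
Thus $a_t(n)=O(\delta_n)$ for every $t$. If $t$ is not a subset sum, then $a_t(n)=O(\log\log n/\log n)$, which is small of every order.

*Covariances.* If $m=M-1$, the $G_k$ are uncorrelated. Then (A2) holds and $b(n)=1/D_n$. If $m=M$, the only nonzero off-diagonal covariances are those within a block $B_i$, and they equal $\varepsilon_i^2$. In that case
$$b(n)\le D_n^{-1}+\max_{i\le j}2^{i+1-j}\varepsilon_i^2=O(\delta_n).$$

*Variance of $Q_n$.* If $m=M$, expanding the squares writes $Q_n$ as three sums: one in the $\zeta_k^2$, one in the products $\alpha_i\zeta_k$, and one over blocks in the $\alpha_i^2$. Each sum has uncorrelated terms. Therefore $\operatorname{Var}Q_n=O(D_n^{-2}+\delta_n^2)=O(\delta_n^2)$.

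### Choice of parameters

For (i), and for the hypothesis on $b$ in (iii), take all $r_i=1$ and $m=M=q$. Then $\operatorname{Var}Q_n=O((\log_3n)^{-2q})$, while $b$ and all $a_t$ are $O((\log_3n)^{-q})$. In particular, all $a_t$ are $(q-1)$-small.

For the hypothesis on $b$ in (ii), take $m=M=1$. Then $b(n)=O(1/\log_3n)$, and no $t$ with $1\le t<q$ is a subset sum.

For the hypothesis on $a_r$, take $M=\lfloor q/r\rfloor\ge2$ and the orders $r,\dots,r,r+s$, where $s=q-Mr$. Take $m=M$ in case (ii) and $m=M-1$ in case (iii). Then $a_r(n)=O(\delta_n)$, and the hypothesis on $b$ holds. A positive subset sum $t\ne r$ satisfies either $t\ge2r$, or $t=r+s$ with $s>0$. In both cases $Mt>q$, that is, $\lfloor q/t\rfloor<M$. By (1), the hypotheses on all the other $a_t$ hold. This proves Theorem 3. ∎

### Proof of Corollary 4

We use the standard bound $\|f_k\otimes_rf_k\|^2\le C(EG_k^4-3)$ and the fourth moment theorem, by which $EG_k^4\to3$ implies convergence in law to $\mathcal N(0,1)$ [9, Section 5.2].

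The indices $k\le e^{\sqrt{\log n}}$ contribute $O((\log n)^{-1/2})$ to $a_r(n)$. For the remaining indices, $\log_3k\sim\log_3n$ uniformly. Hence $a_r(n)=o((\log_3n)^{1-q})$. Since (A2) makes $b$ $q$-small, Theorem 2(iii) applies.

For optimality, take all $r_i=1$ and $m=q-1$ in the construction. The $G_k$ are uncorrelated. Additivity of fourth cumulants gives
$$EG_k^4-3=O(L_j^{-1}+\varepsilon_j^4)=O\big((\log_3k)^{2-2q}\big).\qquad∎$$

**Remark 8 (sign changes).** For each integer $v\ge1$, take independent $V_{v,1},\dots,V_{v,v}$ of type $(q,v)$. By a fourth-moment bound and the Borel–Cantelli lemma, their empirical measure converges almost surely to $\mathcal N(0,1)$ in $W_2$ as $v\to\infty$.

Assign to $v=1,2,\dots$ in turn $2^v$ consecutive blocks, one for each $\epsilon\in\{\pm1\}^v$. In the block labelled $(v,\epsilon)$, set $G_k=V_{v,i}$ and $\widetilde G_k=\epsilon_iV_{v,i}$ when $k\equiv i\pmod v$.

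The residue classes have asymptotically equal weights in each $B_{j,l}$, uniformly over the classes. So $(G_k)$ satisfies (13), and hence the ASCLT. However, $(\widetilde G_k)$ is nonnegative on infinitely many whole blocks, so it fails the ASCLT. Both sequences converge in law to $\mathcal N(0,1)$, and they differ only by deterministic signs.

## 6. Two applications

### Hermite variations with large weights

Let $B^H$ be a fractional Brownian motion, and let $G_k$ be $\sum_{i=0}^{k-1}H_q(B^H_{i+1}-B^H_i)$ normalized to unit variance. Assume that either $q=1$ and $0<H<1$, or $q\ge2$ and $0<H\le1-1/(2q)$. Then $G_k$ converges in law to $\mathcal N(0,1)$, and [1] proves the ASCLT for logarithmic weights.

We obtain it for weights close to Cesàro summation. Such weights were studied for sums of i.i.d. variables by Hörmann [10].

**Corollary 9.** *If $nd_n/D_n=o(1/\log\log D_n)$, then $W_2(\mu_n,\mathcal N(0,1))\to0$ almost surely. For example, one may take $D_n=\exp(\log n/(\log\log n)^a)$ for large $n$, with any $a>1$.*

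*Proof.* Lemma 4.3 of [1] and the covariance estimates in the proofs of Theorems 4.1 and 4.4 there give, for some $\kappa>0$,
$$\|f_k\otimes_rf_k\|\le\frac C{\sqrt{\log(k+1)}}\quad(1\le r<q),\qquad|E[G_kG_l]|\le C(k/l)^\kappa\quad(k\le l).$$

Let $\tau_n=\max_{k\le n}kd_k/D_n$. Since $x/\log\log x$ eventually increases to infinity, $\tau_n=o(1/\log\log D_n)$. The matrix defining $b(n)$ is similar to $(D_n^{-1}d_lE[G_kG_l])_{k,l}$. Bounding its row sums gives
$$b(n)\le\tau_n\max_k\sum_l\frac{|E[G_kG_l]|}{l}\le C\tau_n.$$
So $b$ is $1$-small.

Since $\theta_n\le1/n$ eventually, $D_n\le Cn$. Splitting the sum defining $a_r(n)$ according to whether $D_k\le\sqrt{D_n}$ gives $a_r(n)=O((\log D_n)^{-1/2})$. Theorem 2(ii) applies. ∎

### Polynomial Breuer–Major sums

Let $(X(e_i))_{i\ge1}$ be a stationary standard Gaussian sequence with covariance $\rho$. Let $P=\sum_{\ell=h}^qc_\ell H_\ell$ with $h\ge1$, and assume $\sum_i|\rho(i)|^h<\infty$. The Breuer–Major theorem [11] states that $G_k=k^{-1/2}\sum_{i\le k}P(X(e_i))$ converges in law to a centred Gaussian law $\mu$. The almost sure version needs no further assumption on $\rho$.

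**Corollary 10.** *With logarithmic weights, $W_2(\mu_n,\mu)\to0$ almost surely.*

*Proof.* Fix $h\le\ell\le q$, $1\le r\le\ell$ and a unit vector $u\in\mathfrak H^{\otimes r}$. Let $f_k=k^{-1/2}\sum_{i\le k}e_i^{\otimes\ell}$ and $y_i=\langle u,e_i^{\otimes r}\rangle$. For $0\le t\le\ell$, Young's convolution inequality gives
$$\Big\|\sum_ix_ie_i^{\otimes t}\Big\|^2=\sum_{i,i'}x_ix_{i'}\rho(i-i')^t\le C\|x\|_{2\ell/(2\ell-t)}^2 .$$

Put $p=2\ell/r$ and $s=2\ell/(\ell+r)$. Taking $t=r$ and using duality gives $\sum_i|y_i|^p\le C$. Taking $t=\ell-r$ gives
$$\|f_k[u]\|\le Ck^{-1/2}\Big(\sum_{i\le k}|y_i|^s\Big)^{1/s}.$$
Since $p/s=1+p/2>1$, Hardy's inequality yields
$$\sum_k\frac{\|f_k[u]\|^p}k\le C\sum_k\Big(\frac1k\sum_{i\le k}|y_i|^s\Big)^{p/s}\le C\sum_i|y_i|^p\le C.$$
By Jensen's inequality, $D_n^{-1}\sum_{k\le n}k^{-1}\|f_k[u]\|^2\le CD_n^{-r/\ell}$, uniformly in $u$.

A tensor $u_1\otimes\cdots\otimes u_m$ has order $r\ge m$, so $\beta_m(n)\le CD_n^{-m/q}$. Thus $N_n\ge c(\log n)^{1/q}$, and Theorem 1 applies. ∎

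## References

1. B. Bercu, I. Nourdin and M. S. Taqqu, *A multiple stochastic integral criterion for almost sure limit theorems*, arXiv:0904.2094 (2009).
2. B. Bercu, I. Nourdin and M. S. Taqqu, *Almost sure central limit theorems on the Wiener space*, Stochastic Process. Appl. 120 (2010), 1607–1628.
3. E. Azmoodeh and I. Nourdin, *Almost sure limit theorems on Wiener chaos: the non-central case*, Electron. Commun. Probab. 24 (2019); arXiv:1807.08642.
4. I. A. Ibragimov and M. A. Lifshits, *On limit theorems of "almost sure" type*, Theory Probab. Appl. 44 (2000), 254–272.
5. L. Maini, M. Rossi and G. Zheng, *Almost sure central limit theorems via chaos expansions and related results*, arXiv:2502.00759 (2025).
6. R. Latała, *Estimates of moments and tails of Gaussian chaoses*, Ann. Probab. 34 (2006), 2315–2331.
7. G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, in Lecture Notes in Math. 1206, Springer, 1986.
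8. A. Eskenazis and P. Ivanisvili, *Dimension independent Bernstein–Markov inequalities in Gauss space*, arXiv:1808.01273 (2018).
9. I. Nourdin and G. Peccati, *Normal Approximations with Malliavin Calculus*, Cambridge University Press, 2012.
10. S. Hörmann, *Critical behavior in almost sure central limit theory*, J. Theoret. Probab. 20 (2007), 613–636.
11. P. Breuer and P. Major, *Central limit theorems for non-linear functionals of Gaussian fields*, J. Multivariate Anal. 13 (1983), 425–441.
12. R. Adamczak, R. Latała and R. Meller, *Moments of Gaussian chaoses in Banach spaces*, Electron. J. Probab. 26 (2021).
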